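\documentclass[a4paper,12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mf}{\mathfrak}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
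\DeclareMathOperator{\trdeg}{trdeg}

\title[Log canonical thresholds of potential triples]{A direct approach to the log canonical thresholds of potential triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Choi, Jang, Kim and Lee that some quasi-monomial valuation attains the log canonical threshold of a potentially klt triple. The proof rests on Kawamata--Viehweg vanishing and applies to any pseudoeffective $\R$-Cartier divisor on a projective klt pair. It does not use Xu's theorem on graded sequences of ideals, the boundedness of complements, the minimal model program, or $L^2$ methods.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

All varieties are defined over an algebraically closed field $k$ of characteristic zero. The log canonical threshold of an ideal can be read off from a single log resolution. For asymptotic objects no single resolution suffices, and the threshold need not be attained by any divisor. The natural substitute for a divisor is a quasi-monomial valuation.

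The model case is the threshold
$$
\lct(X,\Delta,\mf a_\bullet)=\inf_{\nu\in\Val_X^*}\frac{A_{X,\Delta}(\nu)}{\nu(\mf a_\bullet)}
$$
of a graded sequence of ideals. Jonsson and Musta\c{t}\u{a} \cite{JM} conjectured that some minimizer is quasi-monomial (Weak Conjecture), and even that all minimizers are (Strong Conjecture). Xu \cite{Xu} established the Weak Conjecture for klt pairs by means of the minimal model program \cite{BCHM} and Birkar's boundedness of complements \cite{Bir}. A recent preprint of Bao, Guan, Mi, Sun, Yuan and Zhou \cite{BGMSYZ} proves the Strong Conjecture on regular schemes, using the strong openness theorem and Skoda's $L^2$ division theorem.

This paper concerns \emph{potential triples} $(X,\Delta,D)$ \cite{CP,CJK}. Here a pseudoeffective divisor $D$ takes the place of $\mf a_\bullet$, its asymptotic order $\sigma_\nu(D)$ takes the place of $\nu(\mf a_\bullet)$, and the threshold is
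$$
\lct_\sigma(X,\Delta,D)=\inf_{\nu\in\Val_X^*}\frac{A_{X,\Delta}(\nu)}{\sigma_\nu(D)}.
$$
Our aim is a simple proof of the following statement.

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a projective klt pair and $D$ a pseudoeffective $\R$-Cartier divisor on $X$. Then $\lct_\sigma(X,\Delta,D)=A_{X,\Delta}(\omega)/\sigma_\omega(D)$ for some quasi-monomial valuation $\omega\in\Val_X^*$. In particular, this holds for every potentially klt triple.
\end{theorem}

For potentially klt triples, this is the main theorem of Choi, Jang, Kim and Lee \cite[Theorem 1.1]{CJKL}. Their proof localizes at a generic point of the zero locus of a diminished multiplier ideal, enlarges the base ideals of $D+\frac1\ell A$ uniformly in $\ell$ for an ample divisor $A$, and takes a limit of the resulting minimizers. Quasi-monomiality is then imported from \cite{Xu}. Kim and Lee \cite{KL} follow the same strategy for tuples of divisors.

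We need none of these steps, and we prove quasi-monomiality directly. Put
$$
\cV\coloneqq\{\nu\in\Val_X\mid A_{X,\Delta}(\nu)\le 1\},
$$
and write $\nu\le\nu'$ if $\nu(\mf a)\le\nu'(\mf a)$ for all nonzero ideals $\mf a$ on $X$.

\begin{theorem}\label{thm:maximal}
For a projective klt pair $(X,\Delta)$, every maximal element of $\cV$ is quasi-monomial.
\end{theorem}

The set $\cV$, which contains the trivial valuation, is compact. This gives the following consequence.

\begin{corollary}\label{cor:max}
Every upper semicontinuous order-preserving function $\cV\to\R$ attains its maximum at a nontrivial quasi-monomial valuation.
\end{corollary}

The statement of Theorem \ref{thm:maximal} can also be deduced from \cite{Xu}, so our contribution is the proof. For smooth $X$ and $\Delta=0$, the maximal elements of $\cV$ are the \emph{Zhou valuations} related to $\cO_X$ of Bao, Guan and Zhou \cite{BGZ}, who showed that the Weak Conjecture amounts to their quasi-monomiality; see \cite[Theorem 1.6 and Lemma 2.11]{BGMSYZ}. The argument closest to ours is the one outlined in \cite[Section 1.3]{BGMSYZ}. It also works with a maximal valuation and ends with a count in the value semigroup, and we do not claim this outline as new. That argument reduces to affine space, passes to convergent power series, and proves a division property by analytic means. In place of these steps we apply relative Kawamata--Viehweg vanishing once, on a resolution of the given pair. We do not recover the Strong Conjecture.

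\medskip

The proof runs as follows. The function $\nu\mapsto\sigma_\nu(D)$ is continuous and order-preserving on $\cV$, so it attains its maximum at a maximal element $\omega$. Maximality provides an ideal whose non-klt places, for a suitable exponent, all lie near the ray through $\omega$. Vanishing then shows that the value semigroup of $\omega$ on a suitable regular local ring $R$ contains a translate of its saturation. Hence the colengths of the valuation ideals grow with exponent at most the rational rank of $\omega$. By Izumi's inequality the exponent is at least $\dim R$. Thus $\omega$ is an Abhyankar valuation, that is, a quasi-monomial one.

Section \ref{sect:prelim} states the standard facts that we quote and proves that $\cV$ is compact. Section \ref{sect:vanishing} contains the two applications of vanishing. Section \ref{sect:proofs} carries out the count and completes the proofs.

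\section{Preliminaries}\label{sect:prelim}

\subsection{Pairs and triples}
We use the terminology of \cite{KM}. From now on, $(X,\Delta)$ is a projective klt pair with $\dim X\geq1$, where $\Delta$ is a $\Q$-divisor, and $K$ is the function field of $X$. A triple $(X,\Delta,D)$ is \emph{potentially klt} if $A_{X,\Delta}(E)-\sigma_E(D)$ has a positive lower bound as $E$ ranges over the prime divisors over $X$. Since $\sigma_E(D)\ge0$, the pair underlying such a triple is klt.

By a \emph{model} we mean a smooth projective variety $Y$ with a birational morphism to $X$. We write $K_Y+\Delta_Y$ for the pullback of $K_X+\Delta$. All coefficients of $\Delta_Y$ are less than $1$. We abbreviate ``simple normal crossing'' to snc.

\subsection{Valuations}
Let $\Val_X$ be the set of valuations $K^\times\to\R$ that are trivial on $k$, with the topology of pointwise convergence, and let $\Val_X^*$ be the subset of nontrivial ones. We denote by $\Gamma_\nu$, $\kappa_\nu$ and $c_Y(\nu)$ the value group, the residue field and the center on $Y$ of $\nu$.

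For a nonzero ideal $\mf a$ on $X$ or on a model, $\nu\mapsto\nu(\mf a)$ is continuous. Indeed, choose a line bundle $\mathcal L$ with nonzero sections $s_i$ generating $\mf a\otimes\mathcal L$ and $t_j$ generating $\mathcal L$. Then $\nu(\mf a)=\min_i\nu(s_i/t_1)-\min_j\nu(t_j/t_1)$. The relation $\le$ is a partial order, because every principal divisor on $X$ is a difference of effective Cartier divisors.

We quote the following facts. For (V1)--(V3), see \cite[Section 5]{JM}. For (V4), see \cite[Proposition 2.8]{ELS} or \cite[Proposition 3.7]{JM}.
\begin{enumerate}[label=(V\arabic*), leftmargin=12mm]
\item For a model $Y$, the log discrepancy $A_Y\colon\Val_X\to[0,\infty]$ is lower semicontinuous, homogeneous, and positive on $\Val_X^*$. For a morphism of models $Z\to Y$, we have $A_Y(\nu)=A_Z(\nu)+\nu(K_{Z/Y})$. The log discrepancy of the pair is given on any model by $A_{X,\Delta}(\nu)=A_Y(\nu)-\nu(\Delta_Y)$.
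\item If $E$ is a reduced snc divisor on $Y$, then $\nu(E)\le A_Y(\nu)$.
\item (Izumi's inequality) If $A_Y(\nu)<\infty$ and $\xi=c_Y(\nu)$, then $\nu(f)\le A_Y(\nu)\ord_\xi(f)$ for all nonzero $f\in\cO_{Y,\xi}$.
\item We have $\dim_\Q(\Gamma_\nu\otimes\Q)+\trdeg_k\kappa_\nu\le\dim X$. Equality holds if and only if $\nu$ is \emph{quasi-monomial}, that is, monomial in a regular system of parameters at some point of some model.
\end{enumerate}

Let $\Theta$ be a $\Q$-divisor on $Y$ with snc support, and let $0<c<1$. If the components of $\Theta$ through $c_Y(\nu)$ have coefficients at most $c$, then (V2) gives
\begin{equation}\label{eq:klt}
\nu(\Theta)\le c\,A_Y(\nu).
\end{equation}
In particular, for every log resolution $Y$ of $(X,\Delta)$ there is a constant $C_Y>0$ with
\begin{equation}\label{eq:compare}
A_Y\le C_Y\,A_{X,\Delta}\quad\text{on }\Val_X.
\end{equation}

The next lemma is a global variant of \cite[Proposition 5.9]{JM}.

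\begin{lemma}\label{lem:compact}
The set $\cV$ is compact. Every element of $\cV$ lies below a maximal element, and maximal elements are nontrivial.
\end{lemma}

\begin{proof}
Given $f\in K^\times$, choose a log resolution of $(X,\Delta)$ on which $\dv(f)$ has snc support. By (V2) and \eqref{eq:compare}, there is a constant $C_f$ with $|\nu(f)|\le C_f$ for all $\nu\in\cV$. Thus $\cV\subseteq\prod_{f}[-C_f,C_f]$. It is closed there, since the valuation axioms are closed conditions and $A_{X,\Delta}$ is lower semicontinuous. By Tychonoff's theorem, $\cV$ is compact.

As $\nu$ runs through a chain in $\cV$, the nonempty closed sets $\{\nu'\in\cV\mid\nu'\ge\nu\}$ are nested, so they have a common point. Hence Zorn's lemma applies. Finally, the trivial valuation lies strictly below $\ord_E/A_{X,\Delta}(E)\in\cV$ for any prime divisor $E$ over $X$.
\end{proof}

\subsection{Asymptotic order and log canonical threshold}\label{subsec:order}
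For a big $\Q$-Cartier $\Q$-divisor $L$ on $X$, put
$$
\nu(\|L\|)\coloneqq\inf_p\frac{\nu(\mf b(|pL|))}{p}=\lim_{p\to\infty}\frac{\nu(\mf b(|pL|))}{p},
$$
where $\mf b$ denotes the base ideal and $p$ is sufficiently divisible. Adding an ample $\Q$-divisor to $L$ does not increase this number.

Let $D$ be a pseudoeffective $\R$-Cartier divisor. Choose $\Q$-Cartier $\Q$-divisors $L_1,L_2,\dots$ converging numerically to $D$ such that all $L_j-D$ and $L_j-L_{j+1}$ are ample. Small rational perturbations of $D+2^{-j}A$, with $A$ ample, will do. The \emph{asymptotic order} of $D$ is the increasing limit
$$
\sigma_\nu(D)=\lim_{j\to\infty}\nu(\|L_j\|).
$$
If $(L_i')$ is another such sequence, then $L_j-L'_i$ is ample for $i\gg j$. So the limit is independent of the sequence, and it is the usual $\lim_{\varepsilon\to0^+}\nu(\|D+\varepsilon A\|)$. As a function of $\nu$, it is homogeneous and order-preserving.

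In the definition of $\lct_\sigma(X,\Delta,D)$, the quotient is read as $+\infty$ when $\sigma_\nu(D)=0$ or $A_{X,\Delta}(\nu)=\infty$, as is customary.

\subsection{Vanishing and multiplier ideals}
Let $Y$ be a model, $\mf b$ a nonzero ideal on $Y$, and $c\in\Q_{>0}$. If $\pi\colon Z\to Y$ is a log resolution of $\mf b$ with $\mf b\cO_Z=\cO_Z(-F)$, the multiplier ideal is $\cJ(\mf b^c)=\pi_*\cO_Z(K_{Z/Y}-\floor{cF})$. For a big $\Q$-divisor $L$ on $Y$, the ideal $\cJ(\mf b(|pL|)^{1/p})$ is the same for all sufficiently divisible $p$, and is denoted by $\cJ(\|L\|)$ \cite[Section 11.1]{Laz}. We quote three textbook results.
\begin{enumerate}[label=(M\arabic*), leftmargin=12mm]
\item (Relative Kawamata--Viehweg vanishing, \cite[Corollary 2.68]{KM}) If $\pi\colon Z\to Y$ is a morphism of models and $M$ is a $\pi$-nef $\Q$-divisor whose fractional part $\{M\}$ has snc support, then $R^1\pi_*\cO_Z(K_Z+\ceil M)=0$.
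\item (Subadditivity, \cite[Theorem 9.5.20]{Laz}) For every integer $p\ge1$, we have $\mf b\subseteq\cJ(\mf b)\subseteq\cJ(\mf b^{1/p})^p$.
\item (Global generation, \cite[Propositions 9.2.26 and 9.4.26]{Laz}) If $B$ is very ample on $Y$ and $M$ is a Cartier divisor such that $M-K_Y-(\dim Y)B-L$ is ample, then $\cJ(\|L\|)\otimes\cO_Y(M)$ is globally generated.
\end{enumerate}

\section{Consequences of vanishing}\label{sect:vanishing}

\subsection{Continuity of asymptotic order}
For $\Q$-divisors, the following is \cite[Proposition 3.13]{CJKL}. We give a complete proof along the same lines. It combines the estimates of \cite[Section 6]{JM} with the stabilization argument of Hacon \cite[Proposition 5.1]{Hac} and Lehmann \cite[Theorem 4.2]{Leh}.

\begin{proposition}\label{prop:continuity}
For a pseudoeffective $\R$-Cartier divisor $D$ on $X$, the function $\nu\mapsto\sigma_\nu(D)$ is finite and continuous on $\cV$.
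\end{proposition}

\begin{proof}
Fix a log resolution $f\colon Y\to X$ of $(X,\Delta)$, and let $\nu\in\cV$. For a nonzero ideal $\mf b$ on $Y$ and an integer $p\ge1$, we have
$$
\nu(\cJ(\mf b^{1/p}))\le\tfrac1p\nu(\mf b)\le\nu(\cJ(\mf b^{1/p}))+A_Y(\nu).
$$
The first inequality follows from (M2). For the second, take $Z$ and $F$ as in the definition of the multiplier ideal. By \eqref{eq:klt} and (V1),
$$
\nu(\cJ(\mf b^{1/p}))\ge\nu(\floor{F/p})-\nu(K_{Z/Y})\ge\tfrac1p\nu(\mf b)-A_Z(\nu)-\nu(K_{Z/Y})=\tfrac1p\nu(\mf b)-A_Y(\nu).
$$

Take $L_j$ as in Subsection \ref{subsec:order}, fix an integer $m\geq1$, and set $\cJ_{m,j}\coloneqq\cJ(\|mf^*L_j\|)$. Apply the inequalities above to $\mf b=\mf b(|pmf^*L_j|)=\mf b(|pmL_j|)\cO_Y$ and let $p\to\infty$. With \eqref{eq:compare}, this gives
\begin{equation}\label{eq:approx}
0\le\nu(\|L_j\|)-\frac{\nu(\cJ_{m,j})}{m}\le\frac{C_Y}{m}.
\end{equation}

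Since $L_j-L_{j+1}$ is ample, $\cJ_{m,j+1}\subseteq\cJ_{m,j}$. Since $f^*(L_1-L_j)$ is nef, (M3) provides one Cartier divisor $M$ such that $\cJ_{m,j}\otimes\cO_Y(M)$ is globally generated for all $j$. The spaces of sections of these sheaves form a descending chain in the finite-dimensional space $H^0(Y,\cO_Y(M))$. Hence $\cJ_{m,j}$ equals a fixed nonzero ideal $\cJ_m$ for $j\gg0$. Letting $j\to\infty$ in \eqref{eq:approx}, we get $0\le\sigma_\nu(D)-\nu(\cJ_m)/m\le C_Y/m$. Thus $\nu\mapsto\sigma_\nu(D)$ is a uniform limit of continuous functions on $\cV$.
\end{proof}

\subsection{Lifting along a maximal valuation}
The next proposition is the key point of the paper. Its use of vanishing is modeled on the proof of the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}.

\begin{proposition}\label{prop:lift}
Let $\omega$ be a maximal element of $\cV$, let $Y$ be a model, and let $(R,\mf m)$ be the local ring of $Y$ at $\xi=c_Y(\omega)$. Assume that $\kappa_\omega$ is algebraic over $R/\mf m$. Let $e\in R$ be a local equation of the effective divisor $-\floor{\Delta_Y}$.

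Suppose that $g\in K^\times$ satisfies $q\,\omega(g)=\omega(h)$ for some integer $q\ge1$ and some nonzero $h\in R$. Then there is $s\in K$ such that
$$
es\in R\quad\text{and}\quad\omega(s-g)>\omega(g).
$$
\end{proposition}

\begin{proof}
The function $u\coloneqq g^q/h$ has $\omega(u)=0$, and its residue is algebraic over $R/\mf m$. So there is a monic polynomial $P\in R[T]$ such that $z\coloneqq P(u)$ satisfies $\omega(z)>0$. Adding a nonzero element of $\mf m$ to $P$ if necessary, we may assume that $z\ne0$. There are three steps.

\smallskip
\noindent\textbf{Step 1.} We find a nonzero ideal $\mf a$ on $X$ and an integer $m\geq1$ such that
\begin{equation}\label{eq:isolate}
\omega(\mf a)\ge m,\qquad\text{and}\qquad \nu(z)>0\ \text{ for all $\nu\in\cV$ with $\nu(\mf a)\ge m$}.
\end{equation}
The set $\cV'\coloneqq\{\nu\in\cV\mid\nu(z)\le0\}$ is compact by Lemma \ref{lem:compact}. It contains the trivial valuation but not $\omega$. As $\omega$ is maximal, each $\nu\in\cV'$ satisfies $\nu(\mf b)<\omega(\mf b)$ for some nonzero ideal $\mf b$ on $X$. Hence there are finitely many nonzero ideals $\mf b_i$ and rational numbers $0<t_i<\omega(\mf b_i)$ such that the open sets $\{\nu\mid\nu(\mf b_i)<t_i\}$ cover $\cV'$. Choose $m$ such that all $m/t_i$ are integers, and put $\mf a\coloneqq\sum_i\mf b_i^{m/t_i}$. Then $\nu(\mf a)=m\min_i\nu(\mf b_i)/t_i$ for every $\nu$, and \eqref{eq:isolate} follows.

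\smallskip
\noindent\textbf{Step 2.} We control $g$ near the non-klt divisors of $(X,\Delta,\mf a^{1/m})$. Choose a morphism of models $\pi\colon Z\to Y$ such that $z$ defines a morphism $Z\to\mathbb P^1$, we have $\mf a\cO_Z=\cO_Z(-F)$, and one snc divisor supports $\Delta_Z$, $F$ and $\dv(h)$. On $Z$, define
$$
\Theta\coloneqq\Delta_Z+\tfrac1mF,\qquad N\coloneqq\max\{\floor\Theta,0\},\qquad H\coloneqq\tfrac1q\dv(h),
$$
where the maximum is taken coefficientwise. Let $U\subseteq Y$ be an affine neighborhood of $\xi$ on which $h$ and the coefficients of $P$ are regular. Put $Z_U\coloneqq\pi^{-1}(U)$ and $W\coloneqq Z_U\setminus z^{-1}(\infty)$.

The coefficient of a prime divisor $E$ in $\Theta$ is $1-A_{X,\Delta}(E)+\ord_E(\mf a)/m$. If $E$ is a component of $N$, this is at least $1$. Then \eqref{eq:isolate} applies to $\nu=\ord_E/A_{X,\Delta}(E)$ and shows that $z$ maps $E$ to $0$. Therefore $W$ contains $Z_U\cap\Supp N$. The function $u$ is a root of the monic polynomial $P(T)-z$, so it is regular on the normal variety $W$. This means that
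\begin{equation}\label{eq:g}
\dv(g)\ge H\quad\text{on }W.
\end{equation}
Moreover, by (V1) and \eqref{eq:isolate},
\begin{equation}\label{eq:theta}
\omega(\Theta)=A_Z(\omega)-A_{X,\Delta}(\omega)+\tfrac1m\omega(\mf a)\ge A_Z(\omega).
\end{equation}
Since $0<A_Z(\omega)<\infty$, comparison with \eqref{eq:klt} shows that $c_Z(\omega)\in\Supp N$. This point lies over $\xi$, so $c_Z(\omega)\in W$.

\smallskip
\noindent\textbf{Step 3.} We lift $g$ from $N$. Put $G\coloneqq\floor{\Theta+H}$. The $\Q$-divisor $-(K_Z+\Theta+H)$ is numerically equivalent over $Y$ to $-\frac1mF$, which is $\pi$-nef. By (M1), $H^1(Z_U,\cO_Z(-G))=0$. Hence the map
$$
H^0(Z_U,\cO_Z(N-G))\longrightarrow H^0\bigl(Z_U,\cO_Z(N-G)/\cO_Z(-G)\bigr)
$$
is surjective. The coefficients of $\Theta-N$ are less than $1$, so $G-N\le\ceil H$. By \eqref{eq:g}, $g$ is a section of $\cO_Z(N-G)$ over $W$. The quotient sheaf is supported on $N$, so the class of $g$ extends by zero to $Z_U$. Let $s\in H^0(Z_U,\cO_Z(N-G))\subseteq K$ be a lift of this class.

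Then $s-g$ is a section of $\cO_Z(-G)$ over $W$, which contains $c_Z(\omega)$. By \eqref{eq:klt} and \eqref{eq:theta}, we have $\omega(\{\Theta+H\})<A_Z(\omega)\le\omega(\Theta)$. Thus
$$
\omega(s-g)\ge\omega(G)=\omega(H)+\omega(\Theta)-\omega(\{\Theta+H\})>\omega(H)=\omega(g).
$$
In particular, $s\neq0$. Finally, $H$ and $F$ are effective on $Z_U$ and $\floor{\Delta_Z}\le0$, so on $Z_U$ we have
$$
\dv(s)\ge G-N\ge\floor\Theta-N=\min\{\floor\Theta,0\}\ge\floor{\Delta_Z}.
$$
Pushing forward gives $\dv(s)\ge\floor{\Delta_Y}$ on $U$, and hence $es\in R$.
\end{proof}

\section{Proofs of main results}\label{sect:proofs}

We begin with Theorem \ref{thm:maximal}, from which the other two statements follow.

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
Let $\omega\in\cV$ be maximal. Lift a transcendence basis of $\kappa_\omega/k$ to finitely many functions $x_i\in K$ with $\omega(x_i)=0$. Choose a model $Y$ on which every $x_i$ defines a morphism to $\mathbb P^1$, and let $(R,\mf m,\kappa)$ be its local ring at $c_Y(\omega)$. Either $x_i$ or $x_i^{-1}$ lies in $R$, and it has value $0$, so $x_i$ is a unit of $R$. Thus $\kappa_\omega$ is algebraic over $\kappa$. Put
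$$
n\coloneqq\dim R,\qquad\Gamma\coloneqq\Gamma_\omega,\qquad r\coloneqq\dim_\Q(\Gamma\otimes\Q).
$$
Then $\trdeg_k\kappa_\omega=\dim X-n$. By (V4), it is enough to show that $r\ge n$.

Consider the value semigroup and its saturation,
$$
S\coloneqq\omega(R\setminus\{0\}),\qquad\overline S\coloneqq\{\gamma\in\Gamma\mid q\gamma\in S\text{ for some integer }q\ge1\}.
$$
For $\gamma\in\Gamma$, let $R_\gamma\coloneqq\{f\in R\mid\omega(f)\ge\gamma\}/\{f\in R\mid\omega(f)>\gamma\}$, and define $K_\gamma$ in the same way with $K$ in place of $R$. Then $K_\gamma$ is a one-dimensional $\kappa_\omega$-vector space, and $R_\gamma$ is a $\kappa$-subspace which is nonzero exactly when $\gamma\in S$. For $t\geq0$, the ideal $I_t\coloneqq\{f\in R\mid\omega(f)>t\}$ contains a power of $\mf m$, so
\begin{equation}\label{eq:length}
\sum_{\gamma\in S\cap[0,t]}\dim_\kappa R_\gamma=\operatorname{length}(R/I_t)<\infty.
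\end{equation}
We bound this length from both sides.

\smallskip
\noindent\textbf{Step 1.} Let $e$ be as in Proposition \ref{prop:lift} and let $\gamma\in\overline S$. Every nonzero class in $K_{\gamma+\omega(e)}$ is represented by $eg$ for some $g$ with $\omega(g)=\gamma$. By Proposition \ref{prop:lift}, it is also represented by an element $es\in R$. Hence
$$
R_{\gamma+\omega(e)}=K_{\gamma+\omega(e)}\quad\text{for all }\gamma\in\overline S.
$$
By \eqref{eq:length}, the degree $d\coloneqq[\kappa_\omega:\kappa]$ is finite, and $\overline S\cap[0,t]$ is finite for every $t$.

\smallskip
\noindent\textbf{Step 2.} We prove the upper bound. As $\Gamma$ is torsion free, a nontrivial integral relation among its elements can be divided by $2$ until some coefficient is odd. So $\rho\coloneqq\dim_{\mathbb F_2}\Gamma/2\Gamma$ is at most $r$. Since $S$ generates $\Gamma$, we may choose $\beta_1,\dots,\beta_\rho\in S$ with $\Gamma=\sum_i\Z\beta_i+2\Gamma$. By iteration, $\Gamma=\sum_i\Z\beta_i+q\Gamma$ whenever $q$ is a power of $2$.

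For such a $q$ and any $\gamma\in S\cap[0,q]$, we can therefore write
$$
\gamma+\sum_{i=1}^\rho c_i\beta_i=q\gamma'\qquad\text{with }c_i\in\{0,\dots,q-1\}\text{ and }\gamma'\in\Gamma.
$$
The left side belongs to $S$. So $\gamma'$ lies in the set $\Sigma\coloneqq\overline S\cap[0,1+\sum_i\beta_i]$, which is finite by Step 1 and independent of $q$. Since $\gamma$ is determined by $\gamma'$ and the $c_i$, the set $S\cap[0,q]$ has at most $|\Sigma|\,q^r$ elements. By \eqref{eq:length},
\begin{equation}\label{eq:upper}
\operatorname{length}(R/I_q)\le d\,|\Sigma|\,q^r.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} For the lower bound, put $a\coloneqq A_Y(\omega)$, so that $0<a<\infty$. By (V3), $I_q\subseteq\mf m^{\ceil{q/a}}$. Since $R$ is regular of dimension $n$,
$$
\operatorname{length}(R/I_q)\ge\binom{\ceil{q/a}+n-1}{n}\ge\frac{q^n}{n!\,a^n}.
$$
Comparing with \eqref{eq:upper} as $q\to\infty$ through the powers of $2$, we obtain $r\ge n$.
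\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
By Lemma \ref{lem:compact}, the maximum is attained at some $\nu\in\cV$, and there is a nontrivial maximal element $\omega\ge\nu$. The function preserves the order, so it also attains its maximum at $\omega$. By Theorem \ref{thm:maximal}, $\omega$ is quasi-monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:continuity} and Corollary \ref{cor:max}, the function $\nu\mapsto\sigma_\nu(D)$ attains its maximum $\mu$ on $\cV$ at a quasi-monomial valuation $\omega\in\Val_X^*$. By homogeneity, $\sigma_\nu(D)\le\mu\,A_{X,\Delta}(\nu)$ for all $\nu\in\Val_X^*$ of finite log discrepancy. If $\mu=0$, then $\lct_\sigma(X,\Delta,D)=\infty=A_{X,\Delta}(\omega)/\sigma_\omega(D)$. If $\mu>0$, then
$$
\frac1\mu\le\lct_\sigma(X,\Delta,D)\le\frac{A_{X,\Delta}(\omega)}{\sigma_\omega(D)}\le\frac1\mu,
$$
and equality holds throughout.
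\end{proof}

\begin{remark}
The last proof works for any nonnegative, homogeneous, order-preserving function that is finite and upper semicontinuous on $\cV$. For $\nu\mapsto\sum_i\sigma_\nu(D_i)$, with finitely many pseudoeffective divisors $D_i$, it gives \cite[Theorem 1.1]{KL}. For $\nu\mapsto\nu(\mf a_\bullet)=\inf_m\nu(\mf a_m)/m$, which is an infimum of continuous functions, it gives \cite[Theorem 1.1]{Xu} for projective klt pairs.
\end{remark}

\end{document}
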